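\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\newcommand{\g}{\gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newenvironment{pf}{\noindent\textbf{Proof}\hspace{6pt}}{\nolinebreak\hfill$\Box$\par\vspace{10pt}}

\begin{document}

\title{On commuting contractive families\\ and a conjecture of Austin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
\noindent \textbf{Abstract} \hspace{3pt} In \cite{Austin}, Austin
conjectured the following extension of Banach's fixed point theorem, and
proved it for $n=2$:

\emph{Let $T_1,\ldots,T_n$ be commuting continuous maps from a complete
metric space $(X,\rho)$ to itself, and let $0<\g<1$. If every pair
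$x,y\in X$ satisfies $\rho(T_ix,T_iy)\le\g\rho(x,y)$ for at least one $i$,
then the maps have a common fixed point.}

We show that this is false for every $n\ge3$, and that for $n\ge9$ it is
false however small $\g$ may be. In our examples no composition of the maps
has a fixed point. We also prove that the conjecture is true, for all $n$
and all $\g$, when the maps are Lipschitz.
\end{quote}

\section{Introduction}

Throughout, $(X,\rho)$ is a non-empty metric space, a \textbf{self-map} is a
continuous map $X\to X$, and $\N=\{0,1,2,\ldots\}$. Let $0<\g<1$. Following
\cite{Austin}, we call a finite family $\F$ of self-maps
\textbf{$\g$-contractive} if for all $x,y\in X$ some $T\in\F$ satisfies
$\rho(Tx,Ty)\le\g\rho(x,y)$, and \textbf{contractive} if this holds for some
$\g$. Such a family has at most one common fixed point. Banach's theorem
says that it has one when $X$ is complete and $|\F|=1$.

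Stein \cite{Stein} conjectured that in any contractive family on a complete
space, some composition of the members has a fixed point. Austin
\cite{Austin} gave a counterexample, and Mili\'cevi\'c \cite{MilCompact}
later gave a compact one. Both examples are built on a free monoid. For
commuting maps the known results are all positive. One is the Generalized
Banach Contraction Theorem of Merryfield, Rothschild and Stein \cite{MRS}
(see \cite{Arvan,MS} for discontinuous maps):

\begin{prop}
If $X$ is complete and $\{T,T^2,\ldots,T^n\}$ is contractive, then $T$ has a
fixed point.
\end{prop}

Two more were proved in \cite{Austin}:

\begin{prop}\label{prop:austin}
A commuting contractive family $\F$ on a complete space $X$ has a common
fixed point if $|\F|=2$, or if $X$ is bounded and the members of $\F$ are
uniformly continuous.
\end{prop}

In the same paper Austin proposed a common generalization.

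\begin{conj}\label{conj:austin}
Every finite commuting contractive family of self-maps of a complete metric
space has a common fixed point.
\end{conj}

To our knowledge, the strongest result in this direction is that of
Mili\'cevi\'c \cite{MilComm}:

\begin{prop}\label{prop:mil}
Conjecture \ref{conj:austin} holds for $\g$-contractive families of three
maps when $\g<10^{-23}$.
\end{prop}

Its proof has led to further work on covering edge-coloured graphs by
monochromatic sets of bounded diameter; see \cite{MilCover,Pok}.

In Section \ref{sec:counter} we disprove Conjecture \ref{conj:austin}. Our
main result, Theorem \ref{thm:three}, gives a counterexample with $n$ maps
for every $n\ge3$. Thus Austin's theorem for two maps is best possible, and
some restriction on $\g$ is needed in Proposition \ref{prop:mil}. Theorem
\ref{thm:nine} gives a counterexample for every $n\ge9$ and every
$\g\in(0,1)$, so no analogue of Proposition \ref{prop:mil} holds for nine or
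more maps. In all these examples no composition has a fixed point, so
Stein's conjecture also fails for commuting families. In Section
\ref{sec:lip} we prove Conjecture \ref{conj:austin} for any finite number of
Lipschitz maps, with no condition on $\g$, the Lipschitz constants or the
diameter of $X$ (Theorem \ref{thm:lip}).

\section{Counterexamples to the commuting conjecture}\label{sec:counter}

Our maps will be translations of a lattice, and the work lies in choosing
the metric. This point of view is taken from \cite{MilComm}, and the device
of defining a metric by prescribing the diameters of certain sets is used in
\cite{MilCompact}.

We partition the lattice into blocks arranged along concentric triangles.
The further out a block lies, the smaller is its diameter and the larger is
its distance from the other blocks. A pair of points in different blocks is
contracted by moving it inwards. When this is no longer possible we move
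both points into one block, and from then on we contract the pair by moving
it outwards. With nine maps this can be done directly. With three it takes
more care.

\subsection{A first construction, with nine maps}\label{sub:nine}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$ and let
$G=\{u\in\Z^3:u_1+u_2+u_3=0\}$. The \textbf{level} of $u\in G$ is
$f(u)=\max_iu_i\ge0$. We call $u$ a \textbf{corner} if this maximum is
attained more than once, so that the corners are the points $(k,k,-2k)$ with
$k\ge0$ and their permutations. For $k\ge1$ let $R_k$ be the set of points
of level $k$ that are not corners. The \textbf{blocks} of $G$ are the sets
$R_k$ and the individual corners. Put
\[H(u)=\begin{cases}2f(u)+1&\text{if $u$ is a corner,}\\
2f(u)&\text{otherwise.}\end{cases}\]
This function is at least $1$ and is constant on blocks. Let $S\subset G$
consist of the six vectors $e_i-e_j$ with $i\ne j$, together with
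\[a_1=(-2,1,1),\qquad a_2=(1,-2,1),\qquad a_3=(1,1,-2).\]

\begin{lem}\label{lem:nine}
Let $u,v\in G$.
\begin{enumerate}
\item If $u$ and $v$ lie in one block, of level $k$, then for some $s\in S$
the points $u+s$ and $v+s$ lie in one block of level $k+1$.
\item If $u$ and $v$ lie in different blocks, then for some $s\in S$ either
$u+s$ and $v+s$ lie in one block, or
\[\max\{H(u+s),H(v+s)\}<\max\{H(u),H(v)\}.\]
\end{enumerate}
\end{lem}

\begin{pf}
1. If $u,v\in R_k$, take $s=a_i$, where $i$ is a coordinate at which neither
point attains its maximum. If $u=v$ is a corner, take $s=a_i$ with $u_i$
minimal.

2. Assume that $H(u)\ge H(v)$ and put $k=f(u)$. Then $f(v)\le k$, and
$k\ge1$ because only the origin has level $0$. We are free to permute the
coordinates.

Suppose first that $u\in R_k$, say with $u_1=k$. Then $f(v)\le k-1$. Since
$u_2+u_3=-k$, we may assume that $u_2\le-1\le k-2$. If $v_2\le k-2$, adding
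$e_2-e_1$ leaves both points with level at most $k-1$, and so with
$H\le2k-1$. If $v_2=k-1$, adding $e_2-e_3$ puts both points in $R_k$.

Now suppose that $u=(k,k,-2k)$. Since $v\ne u$, we may assume that
$v_2\le k-1$. If $v_3\le k-1$, add $e_3-e_1$. Then $u$ moves into $R_k$,
while $v$ moves into $R_k$ or to a lower level, so both have $H\le2k$. If
$v_3=k$, adding $a_1$ puts both points in $R_{k+1}$.
\end{pf}

\begin{thm}\label{thm:nine}
For every $\g\in(0,1)$ and every $n\ge9$ there is a commuting
$\g$-contractive family of $n$ homeomorphisms of a complete ultrametric
space, no composition of which has a fixed point.
\end{thm}

\begin{pf}
Let $X=G\times\Z$. For distinct points $(u,t)$ and $(v,t')$ put
\[\rho\big((u,t),(v,t')\big)=\begin{cases}
\g^{f(u)}&\text{if $u$ and $v$ lie in one block,}\\
\g^{-\max\{H(u),H(v)\}}&\text{otherwise.}\end{cases}\]
Distances of the first kind are at most $1$, and those of the second kind
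are at least $1/\g$. As $H$ is constant on blocks, $\rho$ is an ultrametric.
A Cauchy sequence eventually lies over a single block, where all non-zero
distances are equal, so it is eventually constant. Hence $X$ is complete and
discrete, and every bijection of $X$ is a homeomorphism.

For $s\in G$ let $T_s(u,t)=(u+s,t+1)$. These maps commute, and every
composition of them increases $t$. By Lemma \ref{lem:nine} the nine maps
$T_s$ with $s\in S$ form a $\g$-contractive family. For $n>9$, adjoin any
further maps $T_s$.
\end{pf}

\subsection{The role of a game}

With only three maps, a single step in the argument above has to be replaced
by a bounded number of steps. We can allow for this by taking $\g$ close to
$1$ and letting the distance between two points record how many steps
remain. However, the triangle inequality forces that distance to be almost
unchanged when a point is replaced by another point of its block. We
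therefore need a way of choosing the steps that survives such replacements,
and we describe it by a game.

Suppose that $\Z^3$ is partitioned into blocks, and write $u\sim v$ if $u$
and $v$ lie in one block. Suppose also that we have a level function
$f:\Z^3\to\N$ which is constant on blocks, and put
\[\psi(u,v)=\max\{f(u),f(v)\}.\]
A \textbf{position} is a pair $(u,v)$ of points. In one \textbf{round}, our
opponent replaces $u$ and $v$ by any points $u'\sim u$ and $v'\sim v$; we
then choose $i\in\{1,2,3\}$ and \textbf{play} $e_i$, producing the position
$(u'+e_i,v'+e_i)$. Consider the following conditions.
\begin{itemize}
\item[(B1)] $|f(u+e_i)-f(u)|\le4$ for all $u$ and $i$.
\item[(B2)] If $B$ is a block of level $k$ with more than one point, then for
some $j$ the set $B+e_j$ lies in a block of level $k+1$.
\item[(B3)] There is an integer $N\ge1$ such that from any position $(u,v)$
with $u\not\sim v$ we can force, within $N$ rounds, a position $(u^*,v^*)$
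with $u^*\sim v^*$ or $\psi(u^*,v^*)\le\psi(u,v)-1$.
\end{itemize}

\begin{prop}\label{prop:game}
If (B1)--(B3) hold, then there is a complete metric on $\Z^3$, inducing the
discrete topology, for which the three translations $u\mapsto u+e_i$ form a
contractive family.
\end{prop}

\begin{pf}
We define integer-valued functions $h_m$ on positions. If $u\sim v$, put
$h_m(u,v)=2N(\psi(u,v)-4N-1)$ for all $m\ge0$. If $u\not\sim v$, put
$h_0(u,v)=2N\psi(u,v)$ and
\begin{equation}\label{eq:rec}
h_{m+1}(u,v)=\min\Big\{h_0(u,v),\ 1+\max_{u'\sim u,\ v'\sim v}\ \min_i\
h_m(u'+e_i,v'+e_i)\Big\}.
\end{equation}
The maximum exists by (B1). Thus $h_m$ is the least cost that we can
guarantee when we pay $1$ for each round and then $h_0$ of the final
position. Here we may stop at any time, and must stop after $m$ rounds or
when the two points lie in one block. Clearly $h_{m+1}\le h_m$.

Put $h=h_N$ and $K=2N(8N+1)$. We claim that for $u\not\sim v$:
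\begin{itemize}
\item[(a)] $h(u,v)$ is symmetric and depends only on the blocks of $u$ and $v$;
\item[(b)] $2N\psi(u,v)-K\le h(u,v)\le2N\psi(u,v)$;
\item[(c)] if $f(v)>f(u)+8N$, then $h(u,v)$ depends only on $v$;
\item[(d)] $h(u+e_i,v+e_i)\le h(u,v)-1$ for some $i$.
\end{itemize}
Claim (a) is immediate from the definition, and (b) holds because $\psi$
changes by at most $4N$ in $N$ rounds. A round changes $f(v)-f(u)$ by at
most $8$, so induction in (\ref{eq:rec}) shows that $h_m(u,v)$ depends only
on $v$ when $f(v)>f(u)+8m$. This gives (c). For (d), note that the strategy
in (B3) ends at a position where $h_0\le2N(\psi(u,v)-1)$, whichever
alternative occurs. Hence $h_N(u,v)\le h_0(u,v)-N$, and the minimum defining
$h_N(u,v)$ is attained by its second term. Taking $u'=u$ and $v'=v$ there,
and using $h_N\le h_{N-1}$, we obtain (d).

Now let $\lambda=2^{1/(2K)}$, and for distinct $u,v$ put
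\[\rho(u,v)=\begin{cases}\frac12\lambda^{-f(u)}&\text{if $u\sim v$,}\\
\lambda^{h(u,v)}&\text{if $u\not\sim v$.}\end{cases}\]
Distances of the first kind are at most $\frac12$. By (b), those of the
second kind are at least $\lambda^{-K}\ge\lambda/2$.

We check the triangle inequality. A triangle inside one block is
equilateral. By (a), a triangle with exactly two vertices in one block is
isosceles with a short base. So let $u,v,x$ lie in three different blocks,
with $f(v)\ge f(u)$. If both $f(u)$ and $f(x)$ are less than $f(v)-8N$, then
$\rho(u,v)=\rho(x,v)$ by (c). Otherwise $\psi(u,x)$ and $\psi(x,v)$ are both
at least $\psi(u,v)-8N$. By (b), $h(u,x)$ and $h(x,v)$ are then both at least
\[h(u,v)-16N^2-K\ge h(u,v)-2K,\]
so $\rho(u,x)$ and $\rho(x,v)$ are both at least $\frac12\rho(u,v)$. In
either case $\rho(u,v)\le\rho(u,x)+\rho(x,v)$.

As in Theorem \ref{thm:nine}, every Cauchy sequence is eventually constant,
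so $\rho$ is complete and discrete. Finally, the translations are
$\lambda^{-1}$-contractive. For $u\sim v$ this is (B2). For $u\not\sim v$
take $i$ as in (d). If $u+e_i\not\sim v+e_i$, then (d) is the required
inequality. If $u+e_i\sim v+e_i$, the new distance is at most
$\frac12\le\lambda^{-1}\rho(u,v)$.
\end{pf}

\subsection{The construction with three maps}

It remains to find blocks satisfying (B1)--(B3). Put
\[\ell_i(u)=u_1+u_2+u_3-3u_i\qquad(i=1,2,3).\]
The linear map $(\ell_1,\ell_2,\ell_3)$ sends $\Z^3$ into $G$ and sends
$e_i$ to $a_i$. Each large block will lie over two sides of a triangle in
$G$. We make these blocks porous, so that we can steer a pair of points
through the gaps without giving the opponent any choice.

Let $D=\{0,1,3\}\subset\Z/7\Z$. We identify an integer with its residue when
asking whether it belongs to a subset of $D$. We need two facts, the second
of which holds because $2|D|<7$.
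\begin{itemize}
\item[(D1)] Every residue modulo $7$ is a difference of two elements of $D$.
\item[(D2)] For any integers $y,y'$ there is $t\in\{0,\ldots,6\}$ with
$y+t\notin D$ and $y'+t\notin D$.
\end{itemize}

A \textbf{type} is a pair $\sigma=(i,\delta)$ with $i\in\{2,3\}$ and
$\delta\in\{0,1,2\}$. When a type is given, $j$ denotes the element of
$\{2,3\}$ other than $i$. We use the following labels: the eighteen
\textbf{thin} labels $(\sigma,\{r\})$ with $r\in D$, the six \textbf{thick}
labels $(\sigma,D)$, and one \textbf{blank} label.

\begin{lem}\label{lem:label}
There are a prime $p>13$ and a $p$-periodic labelling $\kappa$ of $\Z$ such
that:
\begin{enumerate}
\item if $a\not\equiv0\pmod p$, and each of $\alpha,\beta$ is a thin or blank
label, then $\kappa(x)=\alpha$ and $\kappa(x+a)=\beta$ for some $x$;
\item every thick label occurs, and whenever $\kappa(x)$ is thick, both
$\kappa(x-1)$ and $\kappa(x+1)$ are blank.
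\end{enumerate}
\end{lem}

\begin{pf}
Give the residues $0,2,\ldots,12$ modulo $p$ the blank label, and give
$1,3,\ldots,11$ the six thick labels. Label the other residues independently
and uniformly at random with the nineteen thin or blank labels. Then Part 2
holds. For fixed $a,\alpha,\beta$, the pairs $\{2ta,(2t+1)a\}$ with
$0\le t<(p-1)/2$ are disjoint modulo $p$, and at most $13$ of them meet
$\{0,\ldots,12\}$. So Part 1 fails with probability at most
\[19^2\,p\,(1-19^{-2})^{(p-1)/2-13},\]
which is less than $1$ for large $p$.
\end{pf}

Fix such a labelling. A point $u\in\Z^3$ is \textbf{marked}, with type
$\sigma=(i,\delta)$, if for some $A\subseteq D$
\begin{equation}\label{eq:marked}
\kappa(u_1)=(\sigma,A),\qquad u_i\in A,\qquad
\ell_j(u)\le\max\{\ell_1(u),\ell_i(u)+\delta\}.
\end{equation}
The type is determined by $u_1$. Define the level by
\[f(u)=\begin{cases}
\max\{\ell_1(u),\ell_i(u)+\delta\}&\text{if $u$ is marked with type $(i,\delta)$,}\\
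\max\{\ell_1(u),\ell_2(u),\ell_3(u)\}&\text{if $u$ is unmarked.}\end{cases}\]
The marked points of a given type and level form a block, and each unmarked
point is a block by itself. In particular, the opponent cannot move an
unmarked point.

The function $f$ exceeds the non-negative function $\max_g\ell_g$ by $0$,
$1$ or $2$, and a step changes each $\ell_g$ by $1$ or $-2$. This gives
(B1). If $u$ is marked with type $(i,\delta)$, then adding $e_j$ preserves
$u_1$ and $u_i$, raises $\ell_1$ and $\ell_i$ by $1$, and lowers $\ell_j$.
This gives (B2).

For (B3) we single out two kinds of unmarked point. Call $u$ \textbf{clear}
if $\kappa(u_1)$ is blank, and \textbf{free} if $u_2\notin D$ and
$u_3\notin D$. A position is clear, or free, if both of its points are.
Adding $e_2$ or $e_3$ keeps a clear point clear, and adding $e_1$ keeps a
free point free. Playing first in the directions $e_2,e_3$ and then in the
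direction $e_1$, we obtain the following.

\begin{lem}\label{lem:move}
If $(u,v)$ is clear, $s\in\N^3$ and $(u+s,v+s)$ is free, then from $(u,v)$
we can force $(u+s,v+s)$ in $s_1+s_2+s_3$ rounds.\hfill$\Box$
\end{lem}

\begin{lem}\label{lem:clear}
From any position we can force a clear position within $N_1=2p+36$ rounds.
\end{lem}

\begin{pf}
Call a point $z$ \emph{open} if it is clear, or if $\kappa(z_1)$ is a thin
label $((i,\delta),\{r\})$ and $z_i\equiv r+1\pmod7$. From an open point we
can give the second and third coordinates any prescribed residues outside
$D$, by at most twelve steps in the directions $e_2,e_3$, all through
unmarked points. This is obvious for a clear point. In the other case it
holds because $z_i$ passes through every residue other than $r$ before
returning to $r$.

Next, if we attend to just one of the two points, we can make it open within
six rounds, playing $e_1$ at most once. As long as it is not open, let $z$
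be its location after the opponent's move. If $\kappa(z_1)$ is thick, play
$e_1$, which makes it clear by Lemma \ref{lem:label}. If
$\kappa(z_1)=((i,\delta),\{r\})$, play $e_i$. This makes it open if
$z_i\equiv r$. While $z_i\not\equiv r$ the point is unmarked, and $z_i$
simply advances towards $r$. The opponent can move the point only when it is
marked, and then our next play makes it open.

Now proceed as follows. Ignoring the second point $v$, make the first point
$u$ open and then free. Play $e_1$ at most $p$ times until $\kappa(u_1)$ and
$\kappa(u_1+1)$ are both blank; this is possible by Lemma \ref{lem:label}
with $a=1$. Then make $v$ open, during which $u$ stays clear. Using (D2) in
each of the last two coordinates, make both points free by at most twelve
plays of $e_2$ and $e_3$. Finally, play $e_1$ at most $p$ times until both
points are clear. This is possible by Lemma \ref{lem:label} if
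$v_1\not\equiv u_1\pmod p$, and is already the case otherwise.
\end{pf}

\begin{lem}\label{lem:B3}
These blocks satisfy (B3).
\end{lem}

\begin{pf}
Let $\psi_0$ be the value of $\psi$ at the initial position. By Lemma
\ref{lem:clear} we can reach a clear position $(u,v)$. Put
\[m_g=\max\{\ell_g(u),\ell_g(v)\}\quad(g=1,2,3),\qquad c=4N_1+13.\]
By (B1) we have $\psi(u,v)=\max_gm_g\le\psi_0+4N_1$. Translating both points
by $s$ replaces $m_g$ by $m'_g=m_g+\ell_g(s)$. There are two cases.

\vspace{6pt}
\noindent\emph{Case 1: $m_g\le\psi(u,v)-3c$ for some $g$.} Take
\[s=c\,(e_1+e_2+e_3-e_g)+t_2e_2+t_3e_3,\]
where $t_2,t_3\in\{0,\ldots,6\}$ are chosen by (D2) so that $(u+s,v+s)$ is
free. We can force this position by Lemma \ref{lem:move}. The first term of
$s$ raises $m_g$ by $2c$ and lowers the other two maxima by $c$. The
remaining terms raise each maximum by at most $12$. Free points are
unmarked, so
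\[\psi(u+s,v+s)\le\psi(u,v)-c+12\le\psi_0-1.\]

\noindent\emph{Case 2: any two of $m_1,m_2,m_3$ differ by less than $3c$.}
We will move both points into one block. Let $w=v-u$. Since
$\ell_1(w)+\ell_2(w)+\ell_3(w)=0$, there is $i\in\{2,3\}$ with
$\ell_1(w)\ell_i(w)\le0$. So one of the two points attains $m_1$ and the
other attains $m_i$. Define $\delta\in\{0,1,2\}$ and $d\in\Z$ by
\[m_1-m_i+3d=\delta,\]
so that $|d|\le c$, and let $\sigma=(i,\delta)$. If $s$ satisfies
\begin{equation}\label{eq:s}
s_i=s_1+d\qquad\text{and}\qquad s_j\ge s_1+c,
\end{equation}
then $m_1'=m_i'+\delta$ and $m_1'>m_j'$. It follows that at both $u+s$ and
$v+s$ we have
\[\max\{\ell_1,\ell_i+\delta\}=m_1'>\ell_j.\]
The two points then lie in one block, provided that both satisfy the first
two conditions of (\ref{eq:marked}) with type $\sigma$.

To arrange this, use (D1) to choose $r,r'\in D$ with $r'-r\equiv w_i\pmod7$.
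By Lemma \ref{lem:label} there is an integer $x$ with
\begin{align*}
&\kappa(x)=(\sigma,\{r\}),\quad\kappa(x+w_1)=(\sigma,\{r'\})
&&\text{if }w_1\not\equiv0\pmod p,\\
&\kappa(x)=\kappa(x+w_1)=(\sigma,D)&&\text{if }w_1\equiv0\pmod p.
\end{align*}
By the Chinese Remainder Theorem, choose $s_1$ with $c+6\le s_1<c+6+7p$ and
\[u_1+s_1\equiv x\pmod p,\qquad u_i+s_1+d\equiv r\pmod7.\]
Put $s_i=s_1+d\ge6$. By (D2), choose $s_j\in[s_1+c,\,s_1+c+6]$ with
$u_j+s_j\notin D$ and $v_j+s_j\notin D$. Then (\ref{eq:s}) holds, and
$u+s\sim v+s$.

We must still reach this position without meeting a marked point on the way.
By (D2) there is $t\in\{0,\ldots,6\}$ with $r-t\notin D$ and $r'-t\notin D$,
and $t\ne0$ since $r\in D$.

If $w_1\not\equiv0\pmod p$, use Lemma \ref{lem:move} to translate by
$s-te_i$, which leads to a free position, and then play $e_i$ in each of the
next $t$ rounds. The first coordinates carry thin labels, and the $i$-th
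coordinates reach $r$ and $r'$ only at the last step. So both points are
unmarked until then.

If $w_1\equiv0\pmod p$, use Lemma \ref{lem:move} to translate by
$s-te_i-e_1$. The resulting position is free, and it is also clear because
$\kappa(x-1)$ is blank. Play $e_i$ in each of the next $t$ rounds, which
keeps it clear, and then play $e_1$.

\vspace{6pt}
In both cases the total number of rounds is at most $N=N_1+5c+21p+24$, which
does not depend on the initial position.
\end{pf}

We can now prove our main result.

\begin{thm}\label{thm:three}
For every $n\ge3$ there is a commuting contractive family of $n$
homeomorphisms of a complete metric space, no composition of which has a
fixed point. In particular, Conjecture \ref{conj:austin} holds for families
of size $n$ if and only if $n\le2$.
\end{thm}

\begin{pf}
The blocks just constructed satisfy (B1)--(B3). Proposition \ref{prop:game}
therefore gives a complete discrete metric on $\Z^3$ for which the
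translations by $e_1,e_2,e_3$ form a contractive family. They are commuting
homeomorphisms. For $n>3$, adjoin the translations by $2e_1,\ldots,(n-2)e_1$.
Every composition of these maps is a translation by a non-zero vector, and
so has no fixed point. The positive assertion for $n\le2$ is Banach's
theorem together with Proposition \ref{prop:austin}.
\end{pf}

\noindent\textbf{Remark}\hspace{6pt} The constant $\g$ obtained here is very
close to $1$, and we have not tried to optimize it. By Proposition
\ref{prop:mil} it cannot be made arbitrarily small when $n=3$.

\section{The case of Lipschitz self-maps}\label{sec:lip}

Austin's counterexample to Stein's conjecture consists of two Lipschitz-1
maps. We now show that a commuting counterexample can never be Lipschitz.
Stein \cite{Stein} proved that some composition of the maps has a fixed
point when their Lipschitz constants satisfy certain restrictions, and Zhang
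\cite{Zhang} found approximate common fixed points when the compositions are
equicontinuous. We need neither assumption.

Throughout this section $\F=\{T_1,\ldots,T_n\}$ is a commuting
$\g$-contractive family whose members have Lipschitz constant at most $L$,
where $L\ge1$. For $p\in\N^n$ we write $T^p=T_1^{p_1}\cdots T_n^{p_n}$ and
$|p|=p_1+\cdots+p_n$, and $e_1,\ldots,e_n$ is the standard basis of $\Z^n$.

\subsection{Approximately periodic points}

We will use the following criterion of Austin \cite[Lemma 3.2]{Austin}.

\begin{lem}\label{lem:approx}
Let $\F$ be a finite contractive family of self-maps of a complete metric
space. If there are points $z_k$ with $\rho(z_k,Tz_k)\to0$ for every
$T\in\F$, then $\F$ has a common fixed point.
\end{lem}

We first find points that are almost fixed by a fixed power of each map.

\begin{lem}\label{lem:periodic}
There are an integer $m\ge1$ and points $y_k\in X$ such that
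$\rho(T^py_k,T^{p'}y_k)\to0$ as $k\to\infty$, whenever $p,p'\in\N^n$ are
congruent modulo $m\Z^n$.
\end{lem}

\begin{pf}
Fix $x\in X$ and an integer $M$ with $L^n\g^M<1$. Let $w\in\N^n$ and $k\ge1$.
Applying the contractive property $Mk$ times, starting from the pair
$(x,T^wx)$, we obtain $p\in\N^n$ with $|p|=Mk$ and
\[\rho(T^px,T^wT^px)\le\g^{Mk}\rho(x,T^wx).\]
Let $q=q(w,k)$ be obtained from $p$ by rounding each coordinate up to a
multiple of $k$. Then $|q-p|\le nk$, so applying $T^{q-p}$ gives
\begin{equation}\label{eq:round}
\rho(T^qx,T^wT^qx)\le(L^n\g^M)^k\rho(x,T^wx).
\end{equation}
For each $k$, the vector $q(w,k)$ takes at most $(M+1)^n$ values as $w$
varies.

Consider the finite set
\[W=\{(1,t,t^2,\ldots,t^{n-1}):t=1,2,\ldots,n(M+1)^n\}\]
(if $n=1$, take $W=\{1\}$). Any $n$ of its elements are linearly
independent, and for each $k$ some $n$ of them share the same value $q_k$ of
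$q(w,k)$. Passing to a subsequence of values of $k$, we may assume that they
are always the same elements $w_1,\ldots,w_n$. Put $y_k=T^{q_k}x$. By
(\ref{eq:round}), $\rho(y_k,T^{w_j}y_k)\to0$ for each $j$.

For $p,p'\in\N^n$ write $p\approx p'$ if $\rho(T^py_k,T^{p'}y_k)\to0$. This
is an equivalence relation. Since the maps are Lipschitz, it is preserved by
adding an element of $\N^n$ to both sides. As $w_j\approx0$ for each $j$,
every $\N$-linear combination of the $w_j$ is equivalent to $0$. Let $m$ be
the index in $\Z^n$ of the lattice spanned by the $w_j$. For each $i$ there
are two such combinations $\alpha,\beta$ with $me_i+\alpha=\beta$, and hence
\[me_i\approx me_i+\alpha=\beta\approx0.\]
The lemma follows.
\end{pf}

\subsection{Finitely many commuting Lipschitz maps}

\begin{thm}\label{thm:lip}
Every finite commuting contractive family of Lipschitz self-maps of a
complete metric space has exactly one common fixed point.
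\end{thm}

\begin{pf}
Take $m$ and $y_k$ from Lemma \ref{lem:periodic}, and let
$Q=\{0,\ldots,m-1\}^n$. Fix $i$, and put
\[\mu_k=\min_{p\in Q}\rho(T^py_k,T^{p+e_i}y_k).\]
Let $p\in Q$ attain this minimum. Some $T_j$ contracts the corresponding
pair, so
\[\rho(T^{p+e_j}y_k,T^{p+e_j+e_i}y_k)\le\g\mu_k.\]
Replace $p+e_j$ by the element of $Q$ congruent to it modulo $m\Z^n$. By
Lemma \ref{lem:periodic}, this changes the left side by an amount that tends
to $0$ as $k\to\infty$, uniformly over the finitely many choices of $p$ and
$j$. Hence $\mu_k\le\g\mu_k+o(1)$, and so $\mu_k\to0$.

Now let $b=(m,\ldots,m)$ and $z_k=T^by_k$. Applying $T^{b-p}$ to the
minimizing pair gives
\[\rho(z_k,T_iz_k)\le L^{nm}\mu_k\to0.\]
The points $z_k$ do not depend on $i$, so Lemma \ref{lem:approx} provides a
common fixed point. It is unique because $\F$ is contractive.
\end{pf}

\subsection{Remaining cases}

Theorem \ref{thm:three} settles Conjecture \ref{conj:austin} for every $n$,
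but our results leave two finer questions open. The first concerns small
$\g$, for which the conclusion holds when $n\le3$ and fails when $n\ge9$.

\begin{ques}
For which $n$ with $4\le n\le8$, if any, is there a $\g>0$ such that every
commuting $\g$-contractive family of $n$ self-maps of a complete metric
space has a common fixed point?
\end{ques}

The second lies between Proposition \ref{prop:austin} and Theorem
\ref{thm:lip}.

\begin{ques}
Must a finite commuting contractive family of uniformly continuous self-maps
of an unbounded complete metric space have a common fixed point?
\end{ques}

\end{document}
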